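# Collapsing tubes for the supercritical cubic heat equation: quantized blow-up rates and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of $u_t=\Delta u+u^3$ in $\mathbb R^n$, $n\ge5$, that concentrate a four-dimensional bubble of width $\lambda(t)$ along a self-similarly shrinking sphere or product of spheres. For every such geometry and every integer $j\ge0$ we construct smooth, compactly supported data with $\lambda(t)\sim c_*(T-t)^{j+1}|\log(T-t)|^{-\gamma_j}$. The exponent $\gamma_j$ is explicit and depends on the Gaussian density of the shrinker. We also prove that every symmetric single-bubble solution of this kind changes sign, and that it either obeys the law with $j=0$ or has $\lambda=o((T-t)^{3/2})$. For the sphere, $\gamma_0$ differs from the exponents stated in earlier work.

## 1. Introduction

We consider classical solutions of
$$u_t=\Delta u+u^3\quad\text{in }\mathbb R^n\times[0,T),\qquad n\ge5,\tag{1.1}$$
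that are bounded on $\mathbb R^n\times[0,T']$ for each $T'<T$. The cubic power is critical in $\mathbb R^4$, where the equation has the stationary solutions
$$U_{\mu,\xi}(X)=\frac{\alpha\mu}{\mu^2+|X-\xi|^2},\qquad \alpha=2\sqrt2 .$$

### 1.1. Previous results

For $n=4$, Filippas, Herrero and Velázquez [5] predicted type II blow-up with widths $(T-t)^{j+1}|\log(T-t)|^{-(2j+2)/(2j+1)}$. Schweyer [6] constructed the case $j=0$, and Zhao [7] treated higher $j$. Between the Sobolev and Joseph–Lundgren exponents, Matano and Merle [4] excluded radial type II blow-up under mild assumptions. Del Pino, Musso and Wei [3] found nonradial type II blow-up in that range, along a fixed circle.

Del Pino, Lai, Musso, Wei and Zhou [1] introduced the scenario studied here, in which a bubble concentrates along an $(n-4)$-sphere of radius $\sim\sqrt{2(n-4)(T-t)}$. Their theorem is stated for $5\le n\le7$, with $\lambda\sim c_*(T-t)|\log(T-t)|^{-2}$.

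The most recent result is that of del Pino, Musso, Wei and Zhou [2]. It is stated for all $n\ge5$, with $\lambda\sim c_*(T-t)|\log(T-t)|^{-n/(n-2)}$, and the solution is asserted to be positive. Both are existence statements for one geometry and one rate.

### 1.2. Results

Fix $1\le d\le4$ and integers $k_1,\dots,k_d\ge1$ with sum $n-4$. Write
$$x=(x^1,\dots,x^d,z)\in\mathbb R^{k_1+1}\times\dots\times\mathbb R^{k_d+1}\times\mathbb R^{4-d},\qquad X(x)=(|x^1|,\dots,|x^d|,z)\in\mathbb R^4 .$$
A function is *invariant* if it depends only on $X$, and we then regard it as a function of $X$. Put
$$X_0=(\sqrt{2k_1},\dots,\sqrt{2k_d},0),\qquad B=\{|X-X_0|<1\}.$$
The product of spheres $\Sigma=\{X=X_0\}$ is a self-shrinker of mean curvature flow. Its Gaussian density is
$$\Theta=(4\pi)^{-\frac{n-4}2}\int_\Sigma e^{-|y|^2/4}=\prod_{l=1}^d|\mathbb S^{k_l}|\Big(\frac{k_l}{2\pi e}\Big)^{k_l/2}.$$
The setting of [1, 2] is $d=1$.

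In the variables $y=x/\sqrt{T-t}$, $s=-\log(T-t)$, $w=\sqrt{T-t}\,u$, equation (1.1) becomes
$$w_s=-Hw+w^3,\qquad H=-\Delta+\tfrac12y\cdot\nabla+\tfrac12 .\tag{1.2}$$

**Definition.** An invariant solution is a *tube solution* if there are $\bar\mu(s)\to0^+$ and $\bar\xi(s)\to X_0$ such that
$$\|w(s)-U_{\bar\mu(s),\bar\xi(s)}\|_{L^4(B)}+\sup_{B^c}|w(s)|\to0\qquad(s\to\infty).\tag{1.3}$$
Its *width* is $\lambda(t)=\sqrt{T-t}\,\bar\mu(s)$, which is determined up to a factor $1+o(1)$.

No rate of convergence is assumed in (1.3). With $\mathsf L_i^{(\beta)}$ the Laguerre polynomials, define $Q_0=1,Q_1,Q_2,\dots$ by
$$\sum_{j\ge0}Q_j\,x^j=(1-x)^{-\frac{4-d}2}\prod_{l=1}^d\ \sum_{i\ge0}\binom{i+\frac{k_l-1}2}{i}^{-1}\Big[\mathsf L_i^{(\frac{k_l-1}2)}\big(\tfrac{k_l}2\big)\Big]^2x^i ,$$
and set
$$\gamma_j=1+\frac{4\,\Theta\,Q_j}{(2j+1)(4j+4+d)} .\tag{1.4}$$

**Theorem 1 (existence).** For every $n\ge5$, every $\Sigma$ as above, every integer $j\ge0$ and every $T>0$, there is a tube solution with $u(\cdot,0)\in C_c^\infty(\mathbb R^n)$ and, for some $c_*>0$,
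$$\lambda(t)=(c_*+o(1))\frac{(T-t)^{j+1}}{|\log(T-t)|^{\gamma_j}} .\tag{1.5}$$

**Theorem 2 (rigidity).** Let $u$ be any tube solution.

**(a)** We have $\bar\xi=X_0+o(\sqrt{T-t})$ and, uniformly in $\mathbb R^n$,
$$u(x,t)=U_{\lambda,\sqrt{T-t}\,\bar\xi}(X(x))+o(1/\lambda).$$
Moreover, $u$ is bounded outside $\{X(x)\in\sqrt{T-t}\,B\}$. Thus the blow-up is of type II and occurs only at the origin.

**(b)** The function $u(\cdot,t)$ changes sign for every $t<T$.

**(c)** One of the following holds.

1. The law (1.5) holds for some $j\ge0$ and $c_*>0$.
2. For some $i\ge1$, $e^{(i+1)s/2}w(s)$ converges in Gaussian $L^2$ to a nonzero polynomial eigenfunction of $H$ of degree $i$ that vanishes on $\Sigma$, and $\lambda=o((T-t)^{1+i/2})$.
3. Both $\lambda$ and the Gaussian $L^2$ norm of $w$ decay faster than every power of $T-t$.

In particular, either (1.5) holds with $j=0$, or $\lambda=o((T-t)^{3/2})$.

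We do not decide whether alternatives 2 and 3 occur. Restricting the solutions of Theorem 1 to a bounded domain containing the origin gives solutions there with bounded, time-dependent boundary data.

### 1.3. Comparison with earlier work

The rates with $j\ge1$, the geometries with $d\ge2$, the value of $\gamma_0$, and Theorem 2 are new.

For the sphere, $\gamma_0=1+\frac45\Theta$. This equals $1+\frac45\sqrt{2\pi/e}\approx2.216$ for $n=5$, and $1+\frac{16}{5e}\approx2.177$ for $n=6$. Every sphere has $\Theta>\sqrt2$ [14], so
$$\gamma_0>2>\frac n{n-2}\qquad\text{for all }n\ge5 .$$

**Theorem 2 therefore conflicts with the rates stated in [1, 2], and with the positivity asserted in [2].** Precisely, no invariant solution on $\mathbb R^n$ satisfying (1.3) has either of those rates, and none is positive. This covers all invariant solutions of the form $(1+o(1))U_{\lambda,\sqrt{T-t}\,\bar\xi}+o((T-t)^{-1/2})$.

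The following computation, which is not used in the proofs, indicates the source of the difference. Let $r=|x^1|$, let $\xi_r(t)$ be the radius of the sphere, and let $\rho$ be the distance to it. For $\lambda\ll\rho\ll\sqrt{T-t}$, the drift error $(\dot\xi_r+\frac{n-4}r)\partial_rU$ has angular mean approximately $\frac{\alpha\lambda}{4(T-t)\rho^2}$. This is of the same order as the scaling error $-\alpha\dot\lambda/\rho^2$. The term is noticed in [1, §8.2], where its treatment is omitted. In [2, §2] its outer part is assigned to a correction regarded as lower order.

As a check on (1.4), the formal choice $d=0$, $\Theta=1$, $Q_j=j+1$ gives the known four-dimensional exponents $(2j+2)/(2j+1)$.

Our proof uses no result of [1, 2]. It relies on the Giga–Kohn energy [8], on corrected modulation parameters in the spirit of Jendrej and Lawrie [11], on a dominant-mode argument as in Merle and Zaag [10], and on topological shooting as in [9]. The main new ingredient is the quantity $P$ of Lemma 4, which replaces the nonlocal equation for $\lambda$ by an algebraic relation.

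## 2. Preliminaries

All functions on $\mathbb R^n$ are invariant. Constants may depend on $\Sigma$ and on any fixed spectral index. We write $|f|_q=\|f\|_{L^q(B,dX)}$ and $B_r=\{|X-X_0|<r\}$. Fix a cutoff $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Put
$$c_0=\int_{\mathbb R^4}U_{1,0}^3=4\pi^2\alpha,\qquad c_1=2\pi^2\alpha^2,\qquad E_0=\tfrac14\int_{\mathbb R^4} U_{1,0}^4=\int_{\mathbb R^4}(\partial_1U_{1,0})^2 .$$

### 2.1. The operator $H$

On $\mathbb R_+^d\times\mathbb R^{4-d}$ let
$$a(X)=e^{(|X_0|^2-|X|^2)/4}\prod_{l\le d}\big(X_l/\sqrt{2k_l}\big)^{k_l},\qquad b=\nabla\log a,\qquad \langle f,g\rangle=\int fg\,a\,dX .$$
Then $H=-\Delta_X-b\cdot\nabla_X+\frac12$ is self-adjoint. We have $a\le a(X_0)=1$, $a\approx1$ on $B_{5/4}$, and
$$b(X)=-J(X-X_0)+O(|X-X_0|^2),\tag{2.1}$$
where $J$ is diagonal, with its first $d$ entries equal to $1$ and the others equal to $\frac12$. Furthermore,
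$$H(a^{-1/2}f)=a^{-1/2}(-\Delta_X+V)f,\qquad V=\tfrac12+\tfrac12\operatorname{div}b+\tfrac14|b|^2,\qquad V(X_0)=-\tau,\quad \tau:=\tfrac{d+2}4 .\tag{2.2}$$

We use the norms $\|f\|=\langle f,f\rangle^{1/2}$, $\|f\|_H=\|H^{1/2}f\|$ and $\|f\|_*=\|H^{-2}f\|$. They satisfy
$$\|f\|_{L^4(B_{5/4})}\lesssim\|f\|_H,\qquad \|f\|\le\|f\|_H^{4/5}\|f\|_*^{1/5},\qquad \|f\|_*\lesssim|f|_1+\|f1_{B^c}\| .\tag{2.3}$$
The first is Sobolev's inequality in four dimensions and the second is interpolation. The third follows by duality from the interior estimate $|\psi|_\infty\lesssim\|H^2\psi\|$.

The eigenvalues of $H$ are among the numbers $\nu_i=(i+1)/2$, $i\ge0$. The eigenspace $\mathcal V_i$ is spanned by the products of total degree $i$ of Laguerre polynomials $\mathsf L^{((k_l-1)/2)}(X_l^2/4)$ and Hermite polynomials in $z$. Let $\Pi_i$, $\Pi_{\le i}$, and so on, be the spectral projections.

For odd $i$, every element of $\mathcal V_i$ vanishes at $X_0$. Let $\phi_j\in\mathcal V_{2j}$ be the unit vector that is orthogonal to all elements vanishing at $X_0$ and has $\phi_j(X_0)>0$. Then $\phi_j(X_0)^2$ is the sum of $\psi(X_0)^2$ over an orthonormal basis of $\mathcal V_{2j}$. Polar coordinates in $\int_{\mathbb R^n}e^{-|y|^2/4}=(4\pi)^{n/2}$ give $\int a\,dX=16\pi^2/\Theta$. The product basis therefore yields
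$$\phi_j(X_0)^2=\frac{\Theta Q_j}{16\pi^2}.\tag{2.4}$$
Here $Q_j>0$, so $\phi_j$ is well defined. This is clear for $d\le3$. For $d=4$ it holds because consecutive Laguerre polynomials have no common zero and $\mathsf L_1^{((k-1)/2)}(k/2)=\frac12$.

### 2.2. A Green function

Let $\Gamma=\alpha\chi a^{-1/2}|X-X_0|^{-2}$, and let $g=(H+\tau)\Gamma$, computed away from $X_0$. By (2.2), $|g|\lesssim|X-X_0|^{-1}$, so $g\in L^3(B)$. Set
$$h=-(H+\tau)^{-1}g,\qquad G=\Gamma+h .$$
Interior $W^{2,3}$ estimates bound $h$ on $B$. Testing its equation with $(\pm h-\sup_B|h|)_+$ then bounds $h$ everywhere.

Since $-\Delta|X|^{-2}=4\pi^2\delta_0$ in $\mathbb R^4$, we have $\langle G,(H+\tau)\psi\rangle=c_0\psi(X_0)$ for every invariant polynomial $\psi$. Hence
$$\langle\psi,G\rangle=\frac{c_0\,\psi(X_0)}{\nu_i+\tau}\qquad(\psi\in\mathcal V_i).\tag{2.5}$$
Since $\Gamma\in L^{8/5}$ and $|f|_{8/3}\le|f|_2^{1/2}|f|_4^{1/2}$, we also have
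$$|\langle f,G\rangle|\lesssim\|f\|^{1/2}\|f\|_H^{1/2}\le\|f\|_H^{9/10}\|f\|_*^{1/10}.\tag{2.6}$$

### 2.3. The linearized operator

We use the following standard facts about $\mathcal L=\Delta+3U_{1,0}^2$ (see [12]).

- Its kernel in $\dot H^1(\mathbb R^4)$ is spanned by the derivatives $Z_0,\dots,Z_4$ of $U_{\mu,\xi}$ with respect to $(\mu,\xi)$ at $(1,0)$.
- It has exactly one positive eigenvalue $e_0$. The eigenfunction $Y$ is radial and exponentially decaying, and $\int YZ_l=0$.
- On $\{\int fY=0\}$, the form $\int(|\nabla f|^2-3U_{1,0}^2f^2)$ is nonnegative and vanishes only on the kernel.

Fix $\Psi_0,\dots,\Psi_4\in C_c^\infty(\mathbb R^4)$ with $\int\Psi_iZ_l=\delta_{il}$, and put $\Psi_5=Y$. Then
$$\|f\|_{L^{12}}\lesssim\|\mathcal Lf\|_{L^{12/7}}\qquad\text{if }f\in C_c^2(\mathbb R^4)\text{ and }\int f\Psi_i=0\text{ for }i\le4 .\tag{2.7}$$
Indeed, $\mathcal K=(-\Delta)^{-1}3U_{1,0}^2$ is bounded on $L^{12}$ by the Hardy–Littlewood–Sobolev inequality. It is compact, as one sees by approximating $U_{1,0}^2$ in $L^2$ by test functions. A solution of $f=\mathcal Kf$ lies in $\dot H^1$, since $U_{1,0}^2f\in L^{4/3}$, so it is a combination of the $Z_l$. Thus $I-\mathcal K$ is bounded below on the subspace in (2.7). Note that (2.7) is scale invariant.

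### 2.4. Pointwise bounds

**Lemma 1.** There is $\epsilon_0>0$ with the following property. Let $w$ solve (1.2) on $[s_0,s_1]$, let $X_1\in\bar B$ and $r\le\frac14$, and put $I=[s_1-r^2,s_1]\cap[s_0,s_1]$. Let $\epsilon_1$ be $\sup_I\|w\|_{L^4(|X-X_1|<r)}$, increased by $r\sup_{|X-X_1|<r}|w(s_0)|$ if $s_0\in I$. If $\epsilon_1\le\epsilon_0$, then $r|w(X_1,s_1)|\lesssim\epsilon_1$.

*Proof.* Rescale to $r=1$, and let $\mathsf d=\min(1-|X-X_1|,\sqrt{s-s_1+1})$. Suppose that the maximum of $\mathsf d|w|$ exceeds $2$, and let $r'=1/|w|$ at a maximum point. On the backward cylinder of radius $r'$ at that point, cut at $s=s_0$, we have $|w|\le2/r'$.

After rescaling by $r'$, (1.2) is a linear equation with bounded coefficients on this cylinder. The local maximum estimate [13, Chs. VI–VII] bounds the value at the vertex by the $L^4$ norm plus the supremum of the initial values, if these are present. So $1\lesssim\epsilon_1$, a contradiction for small $\epsilon_0$.

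Hence $|w|\le4$ on the cylinder of radius $\frac12$ at $(X_1,s_1)$, and the same linear estimate proves the claim. ∎

Write $M(s)=\sup_{B^c}|w(s)|$. The maximum principle for bounded solutions gives the following *exterior comparison*. Suppose that $\bar w(s)>0$ satisfies $\bar w'\ge(M^2-\frac12)\bar w$, dominates $M$ at an initial time, and dominates $|w|$ on $\partial B$ afterwards. Then $M\le\bar w$.

## 3. Estimates near a tube

### 3.1. The decomposition

For parameters $p=(p_0,\dots,p_4)=(\mu,\xi)$ near $(0,X_0)$, write
$$U=U_{\mu,\xi},\qquad \rho=(\mu^2+|X-\xi|^2)^{1/2},\qquad L=\log(1/\mu),\qquad\zeta=\xi-X_0,$$
$$\omega=\chi\,(a(\xi)/a)^{1/2},\qquad W=\omega U,\qquad\Phi_l=\partial_{p_l}W .$$
We repeatedly use that $|\rho^{-k}|_q$ is $O(1)$ if $kq<4$, is $O(L^{1/q})$ if $kq=4$, and is $O(\mu^{4/q-k})$ if $kq>4$. Direct differentiation gives
$$W\lesssim\mu\rho^{-2},\qquad|\Phi_0|\lesssim\rho^{-2},\qquad|\Phi_l|\lesssim\mu\rho^{-3}\ \ (l\ge1),\qquad|\partial_p^2W|\lesssim\rho^{-3}.$$

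By (2.2), the residual $R=HW-W^3$ is
$$R=\omega(1-\omega^2)U^3+VW+R_c,\qquad R_c=-(a(\xi)/a)^{1/2}(2\nabla\chi\cdot\nabla U+U\Delta\chi).\tag{3.1}$$
The function $R_c/\mu$ is smooth in $(X,\mu,\xi)$ up to $\mu=0$. On $B$ we have $1-\omega^2=b(\xi)\cdot(X-\xi)+O(\rho^2)$. Hence $|R|\lesssim|\zeta|\mu^3\rho^{-5}+\mu\rho^{-2}$, and
$$|R|_{4/3}\lesssim\mu,\qquad|R|_{12/7}\lesssim\mu+|\zeta|,\qquad\langle|R|,W\rangle\lesssim\mu|\zeta|+\mu^2L .\tag{3.2}$$

For $0\le i\le5$ define $\ell_i(f)=\mu^{-3}\int\chi f\,\Psi_i\big(\frac{X-\xi}\mu\big)\,dX$. By scaling, as $(\mu,\zeta)\to0$,
$$|\ell_i(f)|\lesssim\min\big(|f|_4,\ \mu^{-1}|f|_2,\ \mu^{-2}|f|_{4/3}\big),\qquad \mu|(\partial_p\ell_i)(f)|\lesssim|f|_4,\qquad\mu\,\ell_i(\Phi_l)=\delta_{il}+o(1).\tag{3.3}$$

We call $w$ *$\delta$-close* if
$$w=W+\eta,\qquad\ell_0(\eta)=\dots=\ell_4(\eta)=0,\qquad\mu+|\zeta|+|\eta|_4+M\le\delta .$$
Suppose that $\delta'=\bar\mu+|\bar\xi-X_0|+|w-U_{\bar\mu,\bar\xi}|_4+M$ is small. By (3.3) and the implicit function theorem in the variables $(\mu/\bar\mu,(\xi-\bar\xi)/\bar\mu)$, $w$ is $C\delta'$-close, with $|\mu-\bar\mu|+|\xi-\bar\xi|\lesssim\delta'\bar\mu$. The parameters are $C^1$ functions of $w\in L^4(B)$. They are unique, because bubbles that are close in $L^4$ have close parameters in these variables.

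Let $E(w)=\frac12\|w\|_H^2-\frac14\langle w^4,1\rangle$. For a $\delta$-close solution put
$$\sigma=\|\eta\|_H,\qquad N=\sigma+\mu L+|\zeta|,\qquad\theta=\ell_5(\eta),\qquad D=\|w_s\|,\qquad\mathcal E=E(w)-E_0 .$$
Primes denote $d/ds$. We have $\mathcal E'=-D^2$, $\|w\|\lesssim N$, and
$$w_s=-R-(H-3W^2)\eta+3W\eta^2+\eta^3 .\tag{3.4}$$
In this section, $o(1)$ denotes a quantity bounded by a function of $\delta$ that tends to $0$ with $\delta$. In particular $\mu\le N/L=o(N)$.

### 3.2. Energy and dissipation

**Lemma 2.** For small $\delta$, a $\delta$-close solution satisfies
$$|p'|\lesssim D,\qquad|\eta|_{12}\lesssim D+N,\tag{3.5}$$
$$\mu^2\theta'=e_0\theta+o(N)+o(\mu D),\tag{3.6}$$
$$\sigma^2\le D\|\eta\|+o(D^2+N^2),\tag{3.7}$$
$$\mathcal E=\tfrac12\sigma^2-\tfrac32\langle W^2,\eta^2\rangle-E_0(1-a(\xi))+o(N^2),\tag{3.8}$$
$$|\mathcal E|\lesssim N^2,\qquad 2\mathcal E\le\sigma^2+o(N^2),\qquad\sigma^2\le C(\mathcal E_++\theta^2+|\zeta|^2)+o(N^2).\tag{3.9}$$

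*Proof.* Differentiating $\ell_i(\eta)$ and using (3.3) gives, with the convention $p_5=0$,
$$\mu\,(\ell_i(\eta))'=\mu\,\ell_i(w_s)-p_i'+o(|p'|).\tag{3.10}$$
For $i\le4$ the left side vanishes, so $|p'|\lesssim D$.

On $B_{5/4}$, (3.4) reads
$$(\Delta_X+3U^2)\eta=w_s+R-b\cdot\nabla\eta+\tfrac12\eta-\Lambda\eta,\qquad\Lambda=3(W^2-U^2)+3W\eta+\eta^2,\tag{3.11}$$
and $\|\Lambda\|_{L^2(B_{5/4})}=o(1)$. Let $f$ be $\eta$ times a cutoff that equals $1$ on $B$ and is supported in $B_{5/4}$. The rescaled estimate (2.7), together with (3.2), gives
$$\|f\|_{L^{12}}\lesssim D+N+o(1)\|f\|_{L^{12}} .$$
This proves (3.5).

Next apply $\mu^2\ell_5$ to (3.11). After integration by parts, the left side is $e_0\theta+o(\sigma)$. By (3.2) and (3.3), the right side is $\mu^2\ell_5(w_s)+O(\mu)+o(\sigma)$. Now (3.10) with $i=5$ gives (3.6).

To prove (3.7), pair (3.4) with $\eta$ and use
$$|\langle R,\eta\rangle|\lesssim\mu\sigma,\qquad\langle W,|\eta|^3\rangle+\langle\eta^4,1\rangle\lesssim(|\eta|_4+M^2)\sigma^2,\tag{3.12}$$
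as well as $\langle W^2,\eta^2\rangle\le|W|_{12/5}^2|\eta|_{12}^2\lesssim\mu^{4/3}(D+N)^2$.

By (3.2) and the expansion of $\omega^2$,
$$E(W)=\tfrac12\langle R,W\rangle+\tfrac14a(\xi)\int\chi^2\omega^2U^4\,dX=a(\xi)E_0+O(\mu|\zeta|+\mu^2L).$$
Expanding $E(W+\eta)$ and using (3.12) gives (3.8). The first two bounds in (3.9) follow, since $0\le1-a(\xi)\lesssim|\zeta|^2$.

The third bound follows from the coercivity estimate
$$\sigma^2-3\langle W^2,\eta^2\rangle\ge c\sigma^2-C\theta^2 .$$
If this estimate failed, there would be a sequence with $(\mu,\zeta)\to0$, $\sigma=1$, $\theta\to0$ and $\liminf3\langle W^2,\eta^2\rangle\ge1$. Along a subsequence, $\mu\eta(\xi+\mu\,\cdot)$ converges weakly in $H^1_{\rm loc}$ to some $f\in\dot H^1$. The uniform $L^4$ bound controls the tails, so
$$\int|\nabla f|^2\le1\le3\int U_{1,0}^2f^2,\qquad\int f\Psi_i=0\quad(0\le i\le5).$$
This contradicts §2.3. ∎

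### 3.3. The source term

**Lemma 3.** Let $w$ be $\delta$-close with $\sigma\le\delta$, and let $\psi$ be a fixed invariant polynomial. Then
$$\|W\|_*\lesssim\mu,\qquad\langle|w|^3,1\rangle\lesssim\mu+N^2,\qquad\|w^3\|_*\lesssim\mu+N^2+M^2N=o(N),\tag{3.13}$$
$$\langle w^3,\psi\rangle=c_0\mu\,\psi(X_0)+O(N^{3/2}).\tag{3.14}$$

*Proof.* We have $|W|_1+|W^3|_1\lesssim\mu$ and
$$|w^3-W^3|_1\lesssim|W|_{8/3}^2|\eta|_4+|\eta|_4^3\lesssim N^2 .$$
On $B^c$, $w=\eta$ and $|\eta|\le M$. Together with (2.3), this gives (3.13).

For (3.14), note that $\langle W^3,\psi\rangle=c_0\mu\psi(X_0)+O(\mu|\zeta|+\mu^2)$. By Hölder's inequality, $B^c$ contributes at most $M^{3/2}\|\eta\|^{3/2}\langle\psi^4,1\rangle^{1/4}$. ∎

### 3.4. Scale and position

Define
$$F(\mu,\xi)=\int_0^\mu\|\Phi_0(\tilde\mu,\xi)\|^2\,d\tilde\mu,\qquad P=F+\langle\eta,\Phi_0\rangle+\langle w,h\rangle,\qquad\tilde\zeta_l=\zeta_l+E_0^{-1}\langle\eta,\Phi_l\rangle\quad(1\le l\le4).$$

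**Lemma 4.** For small $\delta$, a $\delta$-close solution with $\sigma\le\delta$ satisfies
$$P=c_1\mu L+\langle\eta,G\rangle+O(\mu+N^{3/2}),\qquad\tilde\zeta=\zeta+o(N),\tag{3.15}$$
$$P'=\tau P+O(\mu+N^{4/3}+D^2),\qquad\tilde\zeta'=J\tilde\zeta+o(N+D)+O(D^2).\tag{3.16}$$
Consequently,
$$N^2\lesssim\mathcal E_++P^2+|\tilde\zeta|^2+\theta^2 .\tag{3.17}$$
Moreover, there is $\kappa=\kappa(\delta)$, tending to $0$ with $\delta$, such that each $\Upsilon\in\{P,\tilde\zeta,\theta\}$ satisfies
$$|\Upsilon|\ge\kappa N\quad\Longrightarrow\quad(|\Upsilon|^2)'\ge-\kappa D^2 .\tag{3.18}$$

*Proof.* *Step 1: static estimates.* We have $a\omega^2=a(\xi)\chi^2$, $\partial_\mu U=\alpha\rho^{-2}-2\alpha\mu^2\rho^{-4}$, and $\Phi_l=\omega\partial_{\xi_l}U+\frac12b_l(\xi)W$ for $l\ge1$. Integrate in polar coordinates around $\xi$, noting that odd terms cancel on $\{|X-\xi|<\frac18\}$. For $i,l\ge1$ this gives
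$$F=a(\xi)c_1\mu L+O(\mu),\qquad|\nabla_\xi F|+|\langle\Phi_0,\Phi_l\rangle|\lesssim\mu L,\qquad\langle\Phi_i,\Phi_l\rangle=E_0\delta_{il}+o(1).\tag{3.19}$$

As $p\to(0,X_0)$ we have $\Phi_0\to\Gamma$, and $\partial_p\Phi_0$ is bounded in $L^{12/11}$. Therefore
$$|\Phi_0-\Gamma|_{12/11}\lesssim\mu+|\zeta| .\tag{3.20}$$
Both $\Phi_0$ and $\Gamma$ are bounded in $L^{12/7}$, so interpolation gives $|\Phi_0-\Gamma|_{4/3}\lesssim N^{1/2}$. Also $\langle W,h\rangle=O(\mu)$, and $|\Phi_l|_{4/3}=o(1)$ for $l\ge1$. This proves (3.15). Combining (3.15) with (3.9) and (2.6) gives (3.17).

*Step 2: the modulation identity.* Pair (3.4) with $\Phi_l$ and use $(H-3W^2)\Phi_l=\partial_{p_l}R$. We obtain
$$\sum_{i=0}^4p_i'\langle\Phi_i,\Phi_l\rangle+\langle\eta,\Phi_l\rangle'=-\langle R,\Phi_l\rangle-\langle\eta,\partial_{p_l}R\rangle+O(D^2+N^2).\tag{3.21}$$
The error term is $\langle\eta,\partial_s\Phi_l\rangle+\langle3W\eta^2+\eta^3,\Phi_l\rangle$. It is bounded by a constant times
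$$|p'|\,|\eta|_{12}\,|\rho^{-3}|_{12/11}+|\eta|_{12}^2\,|\mu\rho^{-4}|_{6/5}+|\eta|_{12}^2\,|\eta|_4\,|\rho^{-2}|_{12/7},$$
which is $O(D^2+N^2)$ by (3.5).

*Step 3: position.* Let $l\ge1$. From (3.1), $R=\omega\,b(\xi)\cdot(X-\xi)U^3+O(\mu\rho^{-2})$. An integration by parts and (2.1) give
$$\langle R,\Phi_l\rangle=a(\xi)E_0b_l(\xi)+O(\mu)=-E_0(J\zeta)_l+o(N).$$
Also $|\partial_{\xi_l}R|\lesssim\mu\rho^{-4}$, whose $L^{12/11}$ norm is $O(\mu^{2/3})$. Thus $\langle\eta,\partial_{\xi_l}R\rangle=o(D+N)$. By (3.19), the left side of (3.21) is $E_0\tilde\zeta_l'+o(D)$. This proves the equation for $\tilde\zeta$.

*Step 4: scale.* Pair the three terms of (3.1) with $\Phi_0$. The first contributes $O(\mu)$, because its leading part is odd and $\int_B\mu^3\rho^{-6}\lesssim\mu$. The third also contributes $O(\mu)$. In the second, write $V=V(\xi)+O(\rho)$. The result is
$$\langle R,\Phi_0\rangle=a(\xi)V(\xi)c_1\mu L+O(\mu)=-\tau F+O(\mu+N^2).$$

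Next,
$$\partial_\mu R+\tau\Phi_0=3\omega(1-\omega^2)U^2\partial_\mu U+(V+\tau)\Phi_0+\partial_\mu R_c,\qquad g=(V+\tau)\Gamma+\partial_\mu R_c\big|_{p=(0,X_0)} .$$
The first term on the right is $O(\mu\rho^{-4})$. By (3.20), it follows that $|\partial_\mu R+\tau\Phi_0-g|_{12/11}\lesssim N^{2/3}$. Put $P_0=F+\langle\eta,\Phi_0\rangle$. Then (3.21), (3.19) and (3.5) give
$$P_0'=\tau P_0-\langle\eta,g\rangle+O(\mu+N^{4/3}+D^2).$$

On the other hand, $Hh=-\tau h-g$, the function $h$ is bounded, and $|\langle W,g\rangle|\le|W|_{3/2}|g|_3\lesssim\mu$. So (1.2) and (3.13) give
$$\langle w,h\rangle'=\tau\langle w,h\rangle+\langle\eta,g\rangle+O(\mu+N^2).$$
Adding the last two identities proves the equation for $P$.

*Step 5: proof of (3.18).* For $\Upsilon=P$ or $\tilde\zeta$ we have $|\Upsilon|\lesssim N=o(1)$. Then (3.16) and Young's inequality give
$$(|\Upsilon|^2)'\ge\tfrac12|\Upsilon|^2-o(N^2)-o(D^2).$$
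Similarly, (3.6) gives $(\theta^2)'\ge\mu^{-2}\big(e_0\theta^2-o(N^2)\big)-o(D^2)$. These inequalities imply (3.18). ∎

## 4. Proof of Theorem 2

By §3.1, a tube solution is $\delta$-close for large $s$, for every $\delta>0$. Its parameters satisfy $\mu/\bar\mu\to1$ and $|\xi-\bar\xi|=o(\mu)$, so we may replace $(\bar\mu,\bar\xi)$ by $(\mu,\xi)$. In this section $o(1)$ refers to $s\to\infty$.

**Step 1: $N\to0$.** Since $\langle w^4,1\rangle$ is bounded, $E$ is bounded below. So $D\to0$ along some sequence of times. Along this sequence $\sigma\to0$ by (3.7), and hence $\mathcal E\to0$. By monotonicity,
$$\mathcal E(s)=\int_s^\infty D^2\ \searrow\ 0 .$$
Since $\langle W^2,\eta^2\rangle\lesssim|\eta|_4^2\to0$, (3.8) now gives $\sigma\to0$. Thus Lemmas 3 and 4 apply.

**Step 2: the energy controls $N$.** Let $N^*(s)=\sup_{s'\ge s}N(s')$. Each $\Upsilon\in\{P,\tilde\zeta,\theta\}$ tends to $0$. Integrate (3.18) from $s$ to the first time $s'\ge s$ at which $|\Upsilon|\le\kappa N$, or to $\infty$ if there is none. This gives
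$$|\Upsilon(s)|^2\le\kappa^2N^*(s)^2+\kappa\,\mathcal E(s),\qquad\kappa=o(1).$$
Insert this in (3.17) and take the supremum over later times. We get $N^{*2}\lesssim\mathcal E$. With (3.9),
$$0<\mathcal E\approx N^2\approx\sigma^2,\qquad2\mathcal E\le(1+o(1))\sigma^2 .\tag{4.1}$$

**Step 3: a dominant mode.** Fix $i\ge0$ and put $\varrho_i=\|\Pi_{\le i}w\|/\sqrt{\mathcal E}$. Since $\|\Pi_{\le i}W\|\lesssim\mu=o(\sigma)$,
$$\|\eta\|\le\big(\nu_{i+1}^{-1/2}+\varrho_i+o(1)\big)\sigma .$$
By (3.7), there is $\bar\varrho_i>0$ such that $D^2\ge(\nu_i+\frac13)\sigma^2$ whenever $s$ is large and $\varrho_i\le\bar\varrho_i$. At such times, (4.1) gives
$$(\log\sqrt{\mathcal E})'=-\frac{D^2}{2\mathcal E}\le-\nu_i-\tfrac14 .\tag{4.2}$$

By (1.2) and (3.13), $\|\Pi_{\le i}w\|'\ge-\nu_i\|\Pi_{\le i}w\|-o(N)$. Hence $\varrho_i'\ge\frac14\varrho_i-o(1)$ whenever $0<\varrho_i\le\bar\varrho_i$. It follows that either $\varrho_i\to0$ or $\liminf\varrho_i>0$.

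If $\varrho_i\to0$ for every $i$, then (4.1) and (4.2) show that $N$ decays faster than every exponential. This is alternative 3.

Otherwise, let $i$ be the least index with $\liminf\varrho_i>0$. Put $\nu=\nu_i$ and $m=\|\Pi_iw\|$. Then
$$m\approx N,\qquad m'/m\to-\nu .\tag{4.3}$$

**Step 4: the relation for $\mu$.** By (4.3), $\mu L\lesssim m$, so $L\gtrsim s$ and $\mu\lesssim m/s$.

Since $w=\eta$ outside $B_{1/2}$, Lemma 1 with $r=\frac14$ gives
$$\sup_{\partial B}|w(s)|\lesssim\sup_{[s-1,s]}\sigma .\tag{4.4}$$
Exterior comparison with $Ce^{-s/4}$ then gives $M\lesssim e^{-s/4}$. Hence $\|w^3\|_*\lesssim m/s$ by (3.13).

Apply Duhamel's formula forward in time to $\Pi_{>i}w$, and from $s=\infty$ to $\Pi_{<i}w$. By (4.3) and the spectral gap $\frac12$, both are $O(m/s)$ in the norm $\|\cdot\|_*$. Therefore
$$\|\eta-\Pi_iw\|_*\lesssim m/s,\qquad\|\eta-\Pi_iw\|_H\lesssim m .\tag{4.5}$$

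Integrating the equation for $P$ in (3.16) from $s=\infty$ gives $|P|\lesssim m/s+\mathcal E\lesssim m/s$. Now (3.15), (2.5), (2.6) and (4.5) yield
$$c_1\mu L=-\frac{c_0}{\nu+\tau}(\Pi_iw)(X_0)+O(ms^{-1/10}).\tag{4.6}$$

**Step 5: the rate.** If $i=2j$, put $\phi=\phi_j$ and write $\Pi_iw=-A\phi+w_\perp$, where $w_\perp(X_0)=0$. If $i$ is odd, put $A=0$ and $w_\perp=\Pi_iw$. By (3.14), $w_\perp'=-\nu w_\perp+O(m^{3/2})$. So there is $\psi\in\mathcal V_i$ with $\psi(X_0)=0$ and
$$w_\perp=e^{-\nu s}\psi+O(m^{3/2}).$$
For even $i$, (3.14) also gives
$$A'=-\nu A-c_0\phi(X_0)\mu+O(m^{3/2}).\tag{4.7}$$

*The case $\psi=0$.* Here $m=(1+o(1))|A|$, so $i=2j$ is even. By (4.6), $A>0$ and
$$\mu=\frac{c_0\phi(X_0)}{c_1(\nu+\tau)}\,\frac AL\,\big(1+O(s^{-1/10})\big).\tag{4.8}$$
Equation (4.7) first gives $A'/A=-\nu+O(1/s)$. Together with (4.8), this gives $L=\nu s+O(\log s)$. Substituting back into (4.7),
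$$\frac{A'}A=-\nu-\frac\beta s+O(s^{-11/10}),\qquad\beta=\frac{c_0^2\,\phi(X_0)^2}{c_1\,\nu(\nu+\tau)} .$$
We have $c_0^2/c_1=8\pi^2$ and $8\nu(\nu+\tau)=(2j+1)(4j+4+d)$. So (2.4) gives $\beta=\gamma_j-1$.

The error $O(s^{-11/10})$ is integrable. Hence $A\sim Ce^{-\nu s}s^{-\beta}$ and $\mu\sim c_*e^{-\nu s}s^{-\gamma_j}$, with $C,c_*>0$. Since $\lambda=e^{-s/2}\mu$, this is (1.5).

*The case $\psi\ne0$.* Here $i\ge1$. We claim that $\tilde A=e^{\nu s}A$ tends to $0$; only even $i$ needs proof. Since $\mu>0$ and $e^{\nu s}m\approx1+|\tilde A|$, (4.6) gives $\liminf\tilde A\ge0$. By (4.7),
$$\tilde A'=-c_0\phi(X_0)e^{\nu s}\mu+O(e^{-s/8}).$$
So $\tilde A$ converges, and $e^{\nu s}\mu$ is integrable. If the limit were positive, (4.6) would give $e^{\nu s}\mu\approx1/s$, which is not integrable. This proves the claim.

Now (4.6) gives $\mu L=o(e^{-\nu s})$. With (4.5), (2.3) and $\|W\|\lesssim\mu L^{1/2}$, we obtain $\|e^{\nu s}w-\psi\|\to0$. This is alternative 2, and (c) is proved.

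**Step 6: proof of (b).** In all three alternatives we have found that
$$N=o(e^{-s/2}).\tag{4.9}$$
Thus $I(s)=e^{s/2}\langle w,1\rangle\to0$, while $I'=e^{s/2}\langle w^3,1\rangle$ by (1.2).

If $u(\cdot,t_0)\ge0$, then $u\ge0$ at all later times. So $I$ is eventually positive and nondecreasing, a contradiction. If $u(\cdot,t_0)\le0$, then $u\le0$ at all later times, contrary to (1.3).

**Step 7: proof of (a).** The estimate on $\bar\xi$ follows from (4.9).

By (4.4) and (4.9), $|w|\lesssim e^{-s/2}$ on $\partial B$. As in Step 4, $M\lesssim e^{-s/4}$. A second exterior comparison, with $C\exp(-s/2+\int^sM^2)$, gives $M\lesssim e^{-s/2}$. This says that $u$ is bounded outside $\{X(x)\in\sqrt{T-t}\,B\}$.

For $s'\in[s-\mu(s)^2,s]$, (3.5) and the Cauchy–Schwarz inequality give
$$|\mu(s')-\mu(s)|\lesssim\mu(s)\,\mathcal E(s-1)^{1/2}=o(\mu(s)).$$
So Lemma 1 applies at every point of $\bar B$ with $r=c\mu(s)$, for a small fixed $c$. It gives $|w|\lesssim1/\mu$, and interior estimates then give $|\nabla w|\lesssim1/\mu^2$ on $B$. The bubble $U$ obeys the same bounds, and $|w-U|_4\to0$. By interpolation, $\mu|w-U|_\infty\to0$. On $B^c$ both $w$ and $U$ tend to $0$ uniformly. This proves (a). ∎

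## 5. Proof of Theorem 1

By scaling we may take $T=1$, so the initial time is $s=0$. Fix $j$, and let $\nu=j+\frac12$ and $\phi=\phi_j$. Decompose
$$w=w_--A\phi+w_\perp+w_+,\qquad w_-=\Pi_{<2j}w,\quad w_+=\Pi_{>2j}w,\quad w_\perp\in\mathcal V_{2j},\quad w_\perp(X_0)=0 .$$

We choose constants in this order: $K$ large, then $\epsilon$ small, then $\delta$ small, then $A_0$ small. Constants $C$ are independent of all four. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small by the choice of $\delta$ and $A_0$, with $K$ and $\epsilon$ fixed.

Consider the conditions
$$w\text{ is }\delta\text{-close},\quad\sigma\le\delta,\quad0<A\le2A_0,\quad\mathcal E\le KA^2,\quad\|w_+\|_*\le\epsilon A,\tag{5.1}$$
$$|P|,\ |\tilde\zeta|,\ |\theta|,\ \|w_-\|\le3\epsilon A,\qquad\|w_\perp\|\le3A^{5/4}.\tag{5.2}$$
Our initial data will satisfy these strictly, and will have $|w(0)|\le A_0^{1/2}$ outside $B_{1/2}$.

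**Step 1: consequences of (5.1) and (5.2).** By (3.17), (3.9) and (3.13),
$$N\le C\sqrt K\,A,\qquad|\mathcal E|\le CKA^2,\qquad\mu+\|w^3\|_*=o(A),\qquad A'=-(\nu+o(1))A .\tag{5.3}$$
Since $\eta+A\phi=w_-+w_\perp+w_+-W$, we have $\|\eta+A\phi\|_*\le C\epsilon A$. Then (3.15) and (2.6) give
$$\big|c_1\mu L-A\langle\phi,G\rangle\big|\le C\sqrt K\,\epsilon^{1/10}A .$$
By (2.5), $\langle\phi,G\rangle>0$. So, for small $\epsilon$,
$$\mu L\approx A .\tag{5.4}$$

**Step 2: the solution exists and (5.1) stays strict as long as (5.2) holds.** By (5.3), $0<A\le A(0)e^{-s/4}$. Lemma 1 on $\partial B$ and exterior comparison give
$$M\le CA_0^{1/2}e^{-s/4}.\tag{5.5}$$
So the first three conditions in (5.1) stay strict when $A_0$ is small.

Suppose that $\mathcal E=KA^2$ at some time. Then $N^2\le C\mathcal E$, so (3.9) gives $\sigma^2\ge\mathcal E=KA^2$ and $N\le C\sigma$. Since $\|\eta\|_*\le CA$, (2.3) gives $\|\eta\|\le CK^{-1/10}\sigma$. For large $K$, (3.7) then forces $D^2\ge(2\nu+1)\sigma^2$. Therefore
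$$(\mathcal E-KA^2)'\le-(2\nu+1)\mathcal E+(2\nu+o(1))\mathcal E<0 .$$
So equality cannot be reached from below.

Suppose next that $\|w_+\|_*=\epsilon A$. Then
$$\|w_+\|_*'\le-(\nu+\tfrac12)\epsilon A+o(A)<\epsilon A',$$
so this equality cannot be reached from below either.

Finally, on a bounded time interval $A$ is bounded below by (5.3), and so is $\mu$ by (5.4). Hence $W$ is bounded there. It follows that $w$ has $L^4$ norm at most $C\delta$ on all balls of some fixed radius centred in $\bar B$. Lemma 1 and (5.5) bound $w$, so the solution and its decomposition can be continued.

**Step 3: the exit variables.** Let $\kappa=\kappa(\delta)$ be the constant in (3.18), and put
$$S=(\epsilon^2A^2+\kappa\mathcal E)^{1/2}=(1+o(1))\,\epsilon A,\qquad\mathbf Z=\Big(\frac PS,\ \frac{\tilde\zeta}S,\ \frac\theta S,\ \frac{w_-}{\epsilon A},\ \frac{w_\perp}{A^{5/4}}\Big).$$
The vector $\mathbf Z$ lies in a fixed finite-dimensional space $\mathbb V$. We give $\mathbb V$ the maximum of the norms of the five components. If $|\mathbf Z|\le1$, then (5.2) is strict.

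We claim that the norm of a component has positive derivative whenever it equals $1$.

- If $\Upsilon\in\{P,\tilde\zeta,\theta\}$ and $|\Upsilon|=S$, then $|\Upsilon|\ge\kappa N$ by (5.3). By (3.18) and $\mathcal E'=-D^2$,
$$(|\Upsilon|^2-S^2)'\ge-\epsilon^2(A^2)'>0 .$$
- If $\|w_-\|=\epsilon A$, then $\|w_-\|'\ge-(\nu-\frac12)\epsilon A-o(A)>\epsilon A'$.
- If $\|w_\perp\|=A^{5/4}$, then (3.14) gives $\|w_\perp\|'\ge-(\nu+o(1))A^{5/4}>(A^{5/4})'$.

This proves the claim.

**Step 4: initial data.** Let $\mathbf v=(v_1,\dots,v_5)\in\mathbb V$ with $|\mathbf v|\le2$. Define $\xi$ and a small $\mu>0$ by
$$\xi=X_0+\epsilon A_0v_2,\qquad c_1\mu\log(1/\mu)=A_0\big(\langle\phi-\epsilon v_4,G\rangle+\epsilon v_1\big).$$
The last right-hand side is positive and comparable to $A_0$, so $\mu=o(A_0)$.

Let $\chi_0(y)$ be a standard radial cutoff, equal to $1$ for $|y|\le|\log A_0|$ and to $0$ for $|y|\ge2|\log A_0|$. Put
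$$f=\chi_0\,\big(-A_0\phi+\epsilon A_0v_4+A_0^{5/4}v_5-\Pi_{\le2j}W\big).$$
The functions $\Psi_0,\dots,\Psi_5$ are linearly independent, so we can fix $\Xi_0,\dots,\Xi_5\in C_c^\infty(\mathbb R^4)$ with $\int\Xi_i\Psi_l=\delta_{il}$. Set $w(0)=W+\eta(0)$, where
$$\eta(0)=f+\sum_{i=0}^5\big(\epsilon A_0v_3\,\delta_{i5}-\ell_i(f)\big)\,\frac1\mu\,\Xi_i\Big(\frac{X-\xi}\mu\Big).$$

Then $w(0)\in C_c^\infty(\mathbb R^n)$ depends continuously on $\mathbf v$. The orthogonality conditions hold, $\theta=\epsilon A_0v_3$, and $|w(0)|\le A_0^{1/2}$ outside $B_{1/2}$.

The sum in $\eta(0)$ is $O(A_0)$ in $\|\cdot\|_H$ and $O(\mu A_0)$ in $\|\cdot\|$. Because of the Gaussian weight, the cutoff $\chi_0$ changes $f$ by $O(A_0^2)$ in $\|\cdot\|_H$. Hence, at $s=0$,
$$\Pi_{\le2j}w=-A_0\phi+\epsilon A_0v_4+A_0^{5/4}v_5+O(A_0^2),\qquad\|w_+\|_*=o(A_0),\qquad N\le CA_0,\qquad|\mathcal E|\le CA_0^2 .$$
By (3.15) and (2.6), we also have $P=\epsilon A_0v_1+o(A_0)$ and $\tilde\zeta=\epsilon A_0v_2+o(A_0)$.

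Thus, for large $K$, (5.1) and (5.2) hold strictly at $s=0$, and
$$|\mathbf Z(0)-\mathbf v|\le\tfrac12 .\tag{5.6}$$

**Step 5: shooting.** Let $s_*(\mathbf v)\in[0,\infty]$ be the first time at which $|\mathbf Z|\ge1$. By Step 2, the solution exists and satisfies (5.1) and (5.2) strictly up to that time.

Suppose that $s_*(\mathbf v)<\infty$ for all $|\mathbf v|\le2$. By Step 3 and continuous dependence on the data, $s_*$ is continuous. So $\mathbf v\mapsto\mathbf Z(s_*(\mathbf v))$ is a continuous map from the ball $\{|\mathbf v|\le2\}$ to $\mathbb V\setminus\{0\}$. On the boundary of the ball, (5.6) shows that $s_*=0$ and that the map is within $\frac12$ of the identity. It therefore has Brouwer degree one and must vanish somewhere, a contradiction.

Hence $s_*(\mathbf v)=\infty$ for some $\mathbf v$. For this solution, $N+M\to0$ by (5.3) and (5.5), so it is a tube solution. It satisfies $N\approx A$, $A'/A\to-\nu$ and $\|w_\perp\|\le A^{5/4}$. In Steps 3 to 5 of Section 4 we are therefore in the case $i=2j$, $\psi=0$, where (1.5) was proved. ∎
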